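\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A Spectral Gap Excludes the Perimeter Law in Two-Dimensional Ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a conjecture of Manoj, Weinstein and Alicea: on $\Z^2$, a gapped ground state with long-range ferromagnetic order cannot have a perimeter-law disorder parameter if the interaction decays exponentially in the volume of its support. The disorder parameter of a square of side $R$ is at most $\exp(-R(\log R)^{1/4-o(1)})$. A finite-range model built on fractal trees shows that this bound is optimal up to the power of the logarithm, and that the analogous conjecture is false in every dimension $d\geq3$.
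\end{abstract}

\section*{Notation}

\begin{notation}[\textbf{Lattice and constants}]
Distances on $\Z^d$ are measured in the supremum norm, and connectedness refers to nearest neighbors. The side of a cube is the number of sites along an edge. The letters $c,C$ denote positive constants which may change from line to line.
\end{notation}

\begin{notation}[\textbf{Observables and symmetry}]
Each site $x\in\Z^d$ carries a finite-dimensional Hilbert space and a self-adjoint unitary $X_x$. The dimension may depend on $x$ and may equal one, so finite systems are included. For a finite set $S$ we put $X_S=\prod_{x\in S}X_x$. An observable $A$ supported in $S$ is \emph{even} if $X_SAX_S=A$ and \emph{odd} if $X_SAX_S=-A$. Spectral projections are written $\one[A\geq a]$, and so on.
\end{notation}

\begin{notation}[\textbf{Interactions}]
An interaction $\Phi$ assigns to each finite connected set $Y$ an even self-adjoint operator $\Phi(Y)$ supported in $Y$. It is \emph{exponential in volume} if, for some $\kappa>0$,
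\[
\|\Phi\|_\kappa:=\sup_x\sum_{Y\ni x}e^{\kappa|Y|}\|\Phi(Y)\|<\infty .
\]
Bounded finite-range interactions belong to this class. We write $H_\Lambda=\sum_{Y\subseteq\Lambda}\Phi(Y)$ and $[H,A]=\sum_Y[\Phi(Y),A]$. The dynamics generated by $H_\Lambda$ is $\alpha^\Lambda_t$, and its infinite-volume limit is $\alpha_t$.
\end{notation}

\section{Introduction}

Disorder variables were introduced by Kadanoff and Ceva \cite{KC} for the classical Ising model, and were carried over to quantum magnets by Fradkin and Susskind \cite{FS}. The \emph{disorder parameter} of a state $\omega$ is the expectation $\omega(X_S)$ of the symmetry restricted to a region $S$. In the plane it is dual to the Wilson loop of a $\Z_2$ gauge theory. For a cube of side $R$, it is expected to follow a \emph{perimeter law} $e^{-O(R^{d-1})}$ in a paramagnet, and to decay faster when the symmetry is broken; see \cite{ZYCM} for numerical evidence. To use it as a diagnostic of gapped phases, one needs to know that a perimeter law and long-range order exclude each other.

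\begin{defn}[\textbf{Gapped ground state, long-range order}]
A state $\omega$ is a \emph{gapped ground state} of $\Phi$, with gap $\gamma>0$, if
\begin{equation}\label{eq:gap}
\omega(A^*[H,A])\geq\gamma\big(\omega(A^*A)-|\omega(A)|^2\big)
\end{equation}
for every even local observable $A$. It has \emph{long-range order} if there are odd self-adjoint operators $Z_x$ at the sites $x$, with $\|Z_x\|\leq1$, and constants $m>0$, $r_0\geq1$ such that $\omega(Z_xZ_y)\geq m$ whenever $|x-y|\geq r_0$.
\end{defn}

Only even observables enter \eqref{eq:gap}, so the definition covers both the pure phases of a gapped ferromagnet and their symmetric combination. In a finite system it asks for a gap within one symmetry sector.

For gapped spin chains, Levin \cite{Levin} proved that an order parameter and a disorder parameter cannot both be nonzero. In higher dimensions, McDonough, Yin, Lucas and Zhang \cite{MYLZ} obtained the bound $e^{-cR^d}$ for states which arise from the polarized state by a finite-time evolution with an exponential-in-volume interaction. Sahay, von Keyserlingk, Verresen and Zhang \cite{SKVZ} gave a no-go theorem for parent Hamiltonians of the deformed toric code, whose dual has long-range order together with a perimeter law. Manoj, Weinstein and Alicea \cite{MWA} then showed that these two properties do coexist in a gapped ground state on $\Z^2$ if the interaction is only required to decay exponentially in the \emph{diameter} of its support. They conjectured that coexistence is impossible for interactions which are exponential in volume.

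The known concentration estimates do not decide this question. By the work of Kuwahara, Arad, Amico and Vedral \cite{KAAV}, a macroscopic fluctuation of $N$ spins in a gapped ground state has probability at most $e^{-c\sqrt N}$. In the plane this is exactly of perimeter order.

Our main result improves on that order and proves the conjecture. It does not assume translation invariance, frustration-freeness or proximity to a solvable model.

\begin{thm}[\textbf{No perimeter law in the plane}]\label{thm:upper}
Let $\omega$ be a gapped ground state with long-range order of an exponential-in-volume interaction on $\Z^d$. There are $c,R_0>0$, depending only on $d,\kappa,\|\Phi\|_\kappa,\gamma,m$, with the following property. If the finite set $S$ contains a cube of side $R\geq R_0$, then $|\omega(X_S)|\leq\exp(-cR^{d/2})$, and for $d=2$
\begin{equation}\label{eq:main}
|\omega(X_S)|\leq\exp\left(-cR\left(\frac{\log R}{\log\log R}\right)^{1/4}\right).
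\end{equation}
\end{thm}

The first bound is an adaptation of \cite{KAAV}; the new assertion is \eqref{eq:main}. One might expect the volume law $e^{-cR^d}$ to hold under the same hypotheses. The second theorem shows that it does not.

\begin{thm}[\textbf{Counterexample to the volume law}]\label{thm:lower}
For every $d\geq2$ there is a bounded finite-range interaction of spin-one particles on $\Z^d$ which has a gapped ground state $\omega$ with long-range order such that
\[
\omega(X_S)\geq\exp\big(-R^{d/2}(\log R)^C\big)
\]
for all sufficiently large $R$ and all $S\subseteq[-R,R]^d$.
\end{thm}

Thus $d/2$ is the optimal exponent in every dimension $d\geq2$. In the plane, the conjecture holds only by a power of the logarithm. For $d\geq3$ we have $d/2<d-1$, so the disorder parameter of a gapped ferromagnet can decay more slowly than any exponential of the perimeter.

The proof of Theorem \ref{thm:upper} transfers real-time estimates to imaginary time by harmonic measure. One input, Lemma \ref{lem:dynamics}, is a variant of the Lieb--Robinson bounds with volume tails of \cite{MYLZ}. The model of Theorem \ref{thm:lower} uses three known devices. Constrained spin flips spreading along a fractal tree, with matrix elements of one sign, were used by Pettinari \cite{Pettinari} to bound the probability of a rare event from below; such trees go back to Bouch \cite{Bouch}. Keeping a family of parallel clocks gapped by a single well at a common root is due to Kuwahara \cite{Kuwahara}. The kinetic terms are of Rokhsar--Kivelson type \cite{RK}.

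Section \ref{sec:upper} contains the proof of Theorem \ref{thm:upper}, and Section \ref{sec:lower} that of Theorem \ref{thm:lower}.

\section{Proof of the upper bound}\label{sec:upper}

We shall deduce Theorem \ref{thm:upper} from a large deviation estimate which does not involve long-range order. In this section constants depend only on $d,\kappa,\|\Phi\|_\kappa,\gamma$ and the number $\delta$ below. In particular, they do not depend on the on-site dimensions.

\begin{prop}[\textbf{Macroscopic deviations}]\label{prop:ld}
Let $\omega$ be a gapped ground state of an exponential-in-volume interaction, and let $0<\delta\leq1$. Let $O_x$ be even self-adjoint operators at the sites $x$, with $\|O_x\|\leq1$ and $\omega(O_x)=0$. For a cube $Q$ of side $R\geq R_0$ put $O_Q=|Q|^{-1}\sum_{x\in Q}O_x$ and $\Pi=\one[O_Q\geq\delta]$. Then:
\begin{enumerate}
\item[(i)] $\omega(\Pi)\leq\exp(-cR^{d/2})$;
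\item[(ii)] if $d=2$, then $\omega(\Pi)\leq\exp\big(-cR(\log R/\log\log R)^{1/4}\big)$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:upper} from Proposition \ref{prop:ld}]
Translate so that $S\subseteq\{x_1\geq r_0\}$, and let $x^*=(1-x_1,x_2,\dots,x_d)$. Fold the lattice by regarding each pair $\{x,x^*\}$ with $x_1\geq1$ as one site located at $x$. The image of a connected set is connected and no larger, so $\|\Phi\|_\kappa$ at most doubles. Condition \eqref{eq:gap} is unchanged. The operators
\[
O_x=\tfrac12\big(\omega(Z_xZ_{x^*})-Z_xZ_{x^*}\big)
\]
are even one-site observables of the folded system.

Let $Q\subseteq S$ be a cube of side $R$, and put $u=\sum_{x\in Q}Z_xZ_{x^*}$ and $P=\one[u\leq0]$. Then $P\leq\one[O_Q\geq m/2]$. Since $X_SuX_S=-u$, we have $(1-P)X_S(1-P)=0$. The Cauchy--Schwarz inequality gives $|\omega(X_S)|\leq2\omega(P)^{1/2}$, and we apply the proposition with $\delta=m/2$.
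\end{proof}

We record the standard facts that will be used.

\begin{rem}[\textbf{The GNS Hamiltonian}]
We work in the GNS representation of the even algebra, with cyclic vector $\Omega$. Local observables form a core for the generator of $\alpha_t$. Hence \eqref{eq:gap} implies that $\omega$ is invariant on the even algebra, and that $\alpha_t$ is implemented by an operator $\hat H\geq0$ with $\hat H\Omega=0$ and $\hat H\geq\gamma$ on $\Omega^\perp$; see \cite[Proposition 5.3.19 and Theorem 6.2.4]{BR}. For even projections $\Pi,G$ and $\tau>0$, the vector $e^{-\tau\hat H}G\Omega$ is therefore within $e^{-\gamma\tau}$ of $\omega(G)\Omega$, and
\begin{equation}\label{eq:filter}
\omega(G)\,\omega(\Pi)^{1/2}\leq\|\Pi e^{-\tau\hat H}G\|+e^{-\gamma\tau}.
\end{equation}
\end{rem}

\begin{rem}[\textbf{Locality and clustering}]
There are $v,\mu>0$ such that, for $A,A'$ of norm at most one supported in $S\subseteq\Lambda$ and $S'$ respectively,
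\begin{align}
\|[\alpha^\Lambda_t(A),A']\|&\leq C|S|e^{v|t|-\mu\dist(S,S')},\label{eq:LR1}\\
\|\alpha_t(A)-\alpha^\Lambda_t(A)\|&\leq C|S|e^{v|t|-\mu\dist(S,\Lambda^c)}.\label{eq:LR2}
\end{align}
If $A$ and $A'$ are even, then also
\begin{equation}\label{eq:cluster}
|\omega(AA')-\omega(A)\omega(A')|\leq C|S|e^{-\mu\dist(S,S')}.
\end{equation}
These are the Lieb--Robinson bounds and the exponential clustering theorem \cite{HK,NS,NOS}. The proof of \eqref{eq:cluster} uses the gap only on the vectors generated by $A$, $A'$ and their adjoints, so a gap for even observables suffices.
\end{rem}

\begin{proof}[Proof of Proposition \ref{prop:ld}(i)]
We use Davies' method of exponential weights. Let $W=\theta|Q|O_Q$ with $0<\theta\leq\kappa/4$. The operator $e^W\hat He^{-W}-\hat H$ is bounded, and its self-adjoint part has norm at most
\[
\sum_{Y\cap Q\neq\emptyset}\big(\cosh(2\theta|Y|)-1\big)\|\Phi(Y)\|\leq C\theta^2|Q|.
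\]
Thus $\|e^We^{-\tau\hat H}e^{-W}\|\leq e^{C\tau\theta^2|Q|}$. For $G=\one[O_Q<\delta/2]$ this gives
\[
\|\Pi e^{-\tau\hat H}G\|\leq\exp\big(-\theta\delta|Q|/2+C\tau\theta^2|Q|\big).
\]
Markov's inequality for $1+O_Q$ shows that $\omega(G)\geq\delta/3$. Now use \eqref{eq:filter} with $\tau=|Q|^{1/2}$ and $\theta=c/\tau$, where $c$ is small.
\end{proof}

For the rest of the section $d=2$. The plan is to make a better choice of $G$ in \eqref{eq:filter}. For $J$ different scales $T$ at once, our projection will satisfy
\[
\|\Pi e^{-\ii t\hat H}G\|\leq e^{-caR^2/T}\qquad\text{for }0\leq t\leq cT .
\]
In the Poisson integral that leads to imaginary time, each scale then contributes the same amount, of order $aR^2$. The conditions imposed at different scales do not commute, and to combine them we can only tolerate a fraction $\epsilon\asymp1/J$ of defects per scale. A rate $a\asymp\epsilon$ would give no gain. The next lemma provides $a\asymp\sqrt\epsilon$.

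\subsection{Two estimates on cells}

Tile $\Z^2$ by a grid of squares of side $T$, called \emph{$T$-cells}. The point of the following lemma is that $c_1$ does not depend on $a$.

\begin{lem}\label{lem:joint}
There are $c_1,T_*>0$ such that the following holds for $T\geq T_*$ and $2/T\leq a\leq1$. Let $P_1,\dots,P_s$ be even projections supported in distinct $T$-cells, with $\omega(P_j)\leq e^{-aT}$. If $s\geq10^5a^{-8}$, then
\[
\omega(P_1\cdots P_s)\leq e^{-c_1\sqrt s\,T}.
\]
\end{lem}

\begin{proof}
For $s_i=10^4\cdot3^i\leq s$, let $q_i$ be the largest expectation of a product of $s_i$ of the projections. Then $2q_0\leq2e^{-aT}\leq e^{-aT/2}$.

Let $i\geq1$, and view $s_i$ given cells as points of $\Z^2$. Put $w=\lfloor\sqrt{s_i}/100\rfloor$. Consider a grid of period $20w$, made of squares of side $19w$ separated by corridors of width $w$. By averaging, some translate of this grid has at most $s_i/10$ of the points in its corridors. Each square contains at most $361w^2\leq s_i/10$ points. We can therefore divide the squares into two groups, each containing at least $s_i/3=s_{i-1}$ points. The corresponding groups of cells are at distance at least $wT$. By \eqref{eq:cluster}, for $T_*$ large and $c_0=\mu/400$,
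\[
q_i\leq q_{i-1}^2+Cs_iT^2e^{-\mu wT}\leq q_{i-1}^2+\tfrac14e^{-c_0\sqrt{s_i}\,T}.
\]
Hence $2q_i\leq\max\{(2q_{i-1})^2,e^{-c_0\sqrt{s_i}\,T}\}$. Since $2>\sqrt3$, induction gives
\[
-\log(2q_i)\geq T\min\{2^{i-1}a,\;c_0\sqrt{s_i}\}.
\]
Take the largest $i$ with $s_i\leq s$. Then $s_i>s/3$ and $3^i\geq a^{-8}$. As $(2/\sqrt3)^8>3$, it follows that $2^ia\geq3^{i/2}=\sqrt{s_i}/100$, which proves the lemma.
\end{proof}

Set $\eta=\delta/16$. For a $T$-cell $B$, define
\[
B^\circ=\{x\in B:\dist(x,B^c)>\eta T\},\qquad E_B=\one[O_{B^\circ}\geq\delta/4],\qquad E_B(t)=\alpha^B_t(E_B).
\]
Let $Q$ be a square made of $K$ cells, and put $N(t)=\sum_{B\subseteq Q}E_B(t)$. For fixed $t$ the summands are commuting even projections. On the kernel of $E_B$ we have $O_B\leq\delta/4+4\eta=\delta/2$. Consequently
\begin{equation}\label{eq:many}
\Pi\leq\one[N(0)\geq\delta K/2].
\end{equation}

\begin{lem}\label{lem:dynamics}
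There is $\nu\in(0,1]$ such that the following holds for all large $T$. If $Q$ has side at most $T^3$ and $t,\theta\in[0,\nu T]$, then
\[
\omega(E_B(t))\leq e^{-\nu T},\qquad\alpha_t\big(e^{2\theta N(0)}\big)\leq e^{1+2\theta N(t)}.
\]
\end{lem}

\begin{proof}
The first bound follows from \eqref{eq:LR2}, the invariance of $\omega$, and Proposition \ref{prop:ld}(i) applied to $B^\circ$.

For the second, let $D_s=e^{\theta N(t-s)}$ for $0\leq s\leq t$. Let $V$ be the sum of the terms $\Phi(Y)$ such that $Y$ meets $Q$ and is not contained in one cell. Put $\Delta_s=D_sVD_s^{-1}-V$. Then
\[
\frac{d}{ds}\alpha_s(D_s^2)=\alpha_s\big(\ii[V,D_s^2]\big)=\alpha_s\big(D_s\,\ii(\Delta_s^*-\Delta_s)D_s\big)\leq2\|\Delta_s\|\,\alpha_s(D_s^2).
\]
So it suffices to show that $\|\Delta_s\|\leq1/(2T)$. The operator $D_s$ is the product over cells of $1+(e^\theta-1)E_B(t-s)$, and each factor has an inverse of norm at most one. If $Y$ meets $n_Y$ cells, its contribution to $\|\Delta_s\|$ is therefore at most
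\begin{equation}\label{eq:term}
e^{\theta n_Y}\sum_{B\cap Y\neq\emptyset}\|[E_B(t-s),\Phi(Y)]\|.
\end{equation}

Suppose first that $|Y|\leq\eta T/2$. Then $n_Y\leq4$, and $Y$ is at distance at least $\eta T/2$ from every $B^\circ$. For small $\nu$, \eqref{eq:LR1} bounds \eqref{eq:term} by $Ce^{-cT}\|\Phi(Y)\|$.

Suppose next that $|Y|>\eta T/2$. A walk through at most $2|Y|$ sites covers $Y$, and any $T$ consecutive sites of the walk meet at most four cells. Thus $n_Y\leq4+8|Y|/T\leq16|Y|/(\eta T)$. For $\nu\leq\kappa\eta/32$, the quantity \eqref{eq:term} is at most
\[
2|Y|e^{\kappa|Y|/2}\|\Phi(Y)\|\leq Ce^{-cT}e^{\kappa|Y|}\|\Phi(Y)\|.
\]
Summing over $Y$ gives $\|\Delta_s\|\leq CT^6e^{-cT}$, as required.
\end{proof}

\subsection{Construction of the nested projections}

Let $Q$ have side $R$, with $R$ large, and set
\[
J=\left\lfloor\frac{\log R}{6\log\log R}\right\rfloor,\qquad n=J^3,\qquad T_k=n^k\lfloor R/n^J\rfloor\quad(0\leq k\leq J).
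\]
Since $n^J\leq\sqrt R$, we have $T_0\geq\lfloor\sqrt R\rfloor$ and $R-\sqrt R\leq T_J\leq R$. Passing to a subsquare of side $T_J$ changes $O_Q$ by $O(R^{-1/2})$ in norm. After halving $\delta$, we may therefore assume that $Q$ has side $T_J$.

Partition $Q$ into $K_k=(T_J/T_k)^2$ cells of side $T_k$, the cells of \emph{level} $k$. A cell of level $k\geq1$ has $n^2$ children of level $k-1$. Put
\[
\epsilon=\frac{\delta}{4J},\qquad a=\frac{c_1\sqrt\epsilon}{4}.
\]
As $R\to\infty$, we have $a\to0$, while $aT_0$ exceeds every power of $\log R$. Also $\epsilon n^2\geq10^5a^{-8}$ for large $R$, because the two sides have orders $J^5$ and $J^4$.

We now define an even projection $G_B$ supported in each cell $B$. At level zero, $G_B=1$. For $B$ of level $k\geq1$, let
\begin{align*}
F_B&=\one\Big[\textstyle\sum_{B'\text{ child of }B}(1-G_{B'})<\epsilon n^2\Big],\\
L_B&=\int_0^{\nu T_k}F_BE_B(t)F_B\,dt,\\
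G_B&=F_B\,\one[L_B\leq e^{-aT_k}].
\end{align*}
Since $F_B$ commutes with $L_B$, the operator $G_B$ is a projection and $G_B\leq F_B$.

\begin{lem}\label{lem:nested}
Let $R$ be large, let $1\leq k\leq J$, and let $B$ be a cell of level $k$. Then:
\begin{enumerate}
\item[(a)] $\omega(1-G_B)\leq e^{-aT_k}$;
\item[(b)] $\|E_B(t)G_B\|\leq e^{-aT_k/5}$ for $0\leq t\leq\nu T_k$;
\item[(c)] $G_Q\leq\one\big[\sum_{B'\text{ of level }k}(1-G_{B'})\leq\delta K_k/4\big]$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $T=T_k$.

(a) We use induction on $k$; the bound is trivial at level zero. Apply Lemma \ref{lem:joint} to each set of $\lceil\epsilon n^2\rceil$ children of $B$. A union bound for commuting projections gives
\[
\omega(1-F_B)\leq2^{n^2}e^{-c_1\sqrt\epsilon\,nT_{k-1}}=2^{n^2}e^{-4aT}\leq e^{-3aT}.
\]
By Lemma \ref{lem:dynamics}, and since $3a\leq\nu$,
\[
\omega(F_BE_B(t)F_B)\leq2\omega(E_B(t))+2\omega(1-F_B)\leq4e^{-3aT}.
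\]
Markov's inequality for $L_B$ yields $\omega(1-G_B)\leq e^{-3aT}+4Te^{-2aT}\leq e^{-aT}$.

(b) Let $\xi$ be a unit vector of the Hilbert space of $B$ in the range of $G_B$. The function $f(t)=\|E_B(t)\xi\|^2$ takes values in $[0,1]$ and has Lipschitz constant at most $2\|H_B\|\leq CT^2$. Its integral over $[0,\nu T]$ is $\langle\xi,L_B\xi\rangle\leq e^{-aT}$. Hence $\max f^2\leq CT^2e^{-aT}$ on this interval, and (b) follows by taking fourth roots.

(c) We show by downward induction on $k$ that (c) holds with $(J-k)\epsilon K_k$ in place of $\delta K_k/4$. This is clear for $k=J$. For a set $\mathcal S$ of cells of one level, let
\begin{equation}\label{eq:GS}
G_{\mathcal S}=\prod_{B\in\mathcal S}(1-G_B)\prod_{B\notin\mathcal S}G_B,
\end{equation}
where the products run over that level. Suppose that the claim holds at level $k+1$. Then the range of $G_Q$ lies in the sum of the ranges of the $G_{\mathcal S}$ with $|\mathcal S|\leq(J-k-1)\epsilon K_{k+1}$. Moreover $G_{\mathcal S}\leq\prod_{B\notin\mathcal S}F_B$. This last projection is a function of the commuting projections $G_{B'}$ of level $k$. On its range, at most $n^2|\mathcal S|+\epsilon K_k\leq(J-k)\epsilon K_k$ of them vanish.
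\end{proof}

\subsection{Upper bound on the probability of a deviation}

\begin{proof}[Proof of Proposition \ref{prop:ld}(ii)]
Fix $1\leq k\leq J$ and $0\leq t\leq\nu T_k$. Put $K=K_k$ and $\theta=aT_k/5$, and form $N(t)$ with the cells of level $k$. Lemma \ref{lem:nested}(b) gives $\|e^{\theta E_B(t)}G_B\|\leq2$, so the projections \eqref{eq:GS} satisfy $\|e^{\theta N(t)}G_{\mathcal S}\|\leq2^Ke^{\theta|\mathcal S|}$. Summing over the sets $\mathcal S$ allowed by Lemma \ref{lem:nested}(c), we get
\[
\|e^{\theta N(t)}G_Q\|\leq4^Ke^{\theta\delta K/4}.
\]
By \eqref{eq:many} and Lemma \ref{lem:dynamics}, $\alpha_t(\Pi)\leq e^{1-\theta\delta K}e^{2\theta N(t)}$. Therefore
\begin{equation}\label{eq:real}
\|\Pi e^{-\ii t\hat H}G_Q\|\leq e^{1/2}\,4^Ke^{-\theta\delta K/4}\leq\exp(-caR^2/T_k),\qquad0\leq t\leq\nu T_k .
\end{equation}

For unit vectors $\xi,\xi'$, the function $f(z)=\langle\xi,\Pi e^{-\ii z\hat H}G_Q\xi'\rangle$ is analytic in the lower half-plane, continuous up to the real axis, and bounded by one. The Poisson inequality for $\log|f|$ reads
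\[
\log|f(-\ii\tau)|\leq\frac1\pi\int_{\mathbb R}\frac{\tau}{t^2+\tau^2}\log|f(t)|\,dt .
\]
The integrand is nonpositive. Let $\tau\geq R$, and keep only the $J$ disjoint intervals $[\nu T_k/2,\nu T_k]$, on which $\tau/(t^2+\tau^2)\geq1/(2\tau)$. By \eqref{eq:real},
\[
\log\|\Pi e^{-\tau\hat H}G_Q\|\leq-\frac{1}{2\pi\tau}\sum_{k=1}^J\frac{\nu T_k}{2}\cdot\frac{caR^2}{T_k}\leq-\frac{c\sqrt J\,R^2}{\tau}.
\]
Lemma \ref{lem:nested}(a) gives $\omega(G_Q)\geq1/2$. Taking $\tau=RJ^{1/4}$ in \eqref{eq:filter}, we obtain $\omega(\Pi)\leq\exp(-cRJ^{1/4})$.
\end{proof}

This completes the proof of Theorem \ref{thm:upper}.

\begin{rem}[\textbf{Boxes and tori}]
The argument needs only a cube $Q\subseteq S$ whose mirror image lies in the system but outside $S$, and over which the average of $\omega(Z_xZ_{x^*})$ is at least $m$. It therefore applies to finite boxes, uniformly in their size. It also applies to tori: folding once in each coordinate direction turns a torus into a box, and multiplies $\|\Phi\|_\kappa$ by at most $2^d$.
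\end{rem}

\begin{rem}[\textbf{Rokhsar--Kivelson states}]
Let $\omega$ be a limit of the states whose amplitudes are the square roots of the planar Ising probabilities, at inverse temperature $\beta>\beta_c$ with plus boundary conditions. It has long-range order. It also satisfies $\omega(X_S)\geq e^{-\beta|\partial S|}$, where $\partial S$ is the set of bonds leaving $S$. By \eqref{eq:main}, it is not a gapped ground state of any exponential-in-volume interaction.
\end{rem}

\section{Proof of the counterexample}\label{sec:lower}

In this section $d\geq2$, and constants depend only on $d$. Each site has the basis $|+\rangle,|0\rangle,|-\rangle$, which diagonalizes $Z_x$ with eigenvalues $1,0,-1$. The symmetry $X_x$ exchanges $|+\rangle$ and $|-\rangle$ and fixes the \emph{hole} $|0\rangle$. Thus $X_S$ fixes every configuration in which $S$ consists of holes, and our task is to give one such configuration a large amplitude.

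Holes will be able to spread from a single site along a directed graph. A penalty at that site produces the gap, and the amplitude is controlled by an effective resistance in the space of configurations. An \emph{ideal} of a directed graph is a finite set of vertices which contains $x$ whenever it contains $y$ and $x\to y$.

\subsection{Construction of the clock tree}

Put $b=2^d$, fix $n\geq2$, and consider the complete $b$-ary tree of depth $n$, with leaves at height zero. A vertex $v$ of height $k$ carries a clock
\[
h_v\in\{0,\dots,m_k\},\qquad m_k=n+k(n+2).
\]
A configuration $h$ is \emph{admissible} if, whenever a vertex of height $k\geq1$ shows the value $a$, each of its children shows a value in the window
\[
W(a)=\{[a-n-1],\dots,[a-1]\}.
\]
Here $[\,\cdot\,]$ denotes the nearest point of $\{0,\dots,m_{k-1}\}$. The size of the window is
\[
\rho_k(a)=\max\{1,\min\{a,\,m_k-a,\,n+1\}\},
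\]
and we define $\rho_0$ by the same formula.

Given the clock at the root, sample the others successively and independently, each uniformly in its window. Let $\pi(h)$ be the resulting probability of $h$. It is the product of $\rho_k(h_v)^{-b}$ over the vertices $v$ of height $k\geq1$, and its total mass is $m_n+1$. The configurations $h^{\min}$ and $h^{\max}$, in which all clocks are minimal or all are maximal, both have weight one.

\begin{lem}\label{lem:tree}
For every real function $g$ on the admissible configurations,
\[
|g(h^{\max})-g(h^{\min})|\leq\big(2e(n+1)\big)^b\sum_{h\nearrow h'}\pi(h)\,|g(h')-g(h)|,
\]
where the sum runs over admissible pairs such that $h'$ arises from $h$ by advancing one clock by one unit.
\end{lem}

\begin{proof}
Consider a subtree of height $k$ with root $v$, and an interval $U$ of values of $h_v$. Let $\E_a$ be the expectation given $h_v=a$. Let $\nabla_Ug(h)$ be the sum of $|g(h')-g(h)|$ over the moves $h\nearrow h'$ of the subtree which keep $h_v$ in $U$. We claim that
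\begin{equation}\label{eq:induction}
\sum_{a,\,a+1\in U}|\E_{a+1}g-\E_ag|\leq\Big(2(1+1/n)^k\max_U\rho_k\Big)^b\sum_{a\in U}\E_a\nabla_Ug .
\end{equation}
The lemma is the case $k=n$ with the full interval. The case $k=0$ is immediate, and we proceed by induction.

Let $\nu_a$ be the uniform law on $W(a)$, and $\nu_{a+1/2}$ the uniform law on the nonempty set $W(a)\cap W(a+1)$. Let $\varphi_a(y)$ be the expectation of $g$ given $h_v=a$ and the values $y=(y_1,\dots,y_b)$ of the children. Then
\[
\E_{a+1}g-\E_ag=(\nu_{a+1/2}^{\otimes b}-\nu_a^{\otimes b})\varphi_a+\nu_{a+1/2}^{\otimes b}(\varphi_{a+1}-\varphi_a)+(\nu_{a+1}^{\otimes b}-\nu_{a+1/2}^{\otimes b})\varphi_{a+1}.
\]
Since $\nu_{a+1/2}\leq2\nu_a$, the middle term is bounded in absolute value by $2^b$ times the contribution of the move at $v$ to $\E_a\nabla_Ug$.

It remains to bound, for each $a\in U$, the at most two outer terms which contain $\varphi_a$. Put $\rho=\rho_k(a)$. If $\rho=1$ these terms vanish, so let $\rho\geq2$ and label the points of $W(a)$ by $1,\dots,\rho$. The law $\nu_{a+1/2}$ omits at most the first point, and $\nu_{a-1/2}$ omits at most the last. At the point $i<\rho$, their distribution functions differ from that of $\nu_a$ by at most
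\[
\frac{\rho-i}{\rho(\rho-1)}\qquad\text{and}\qquad\frac{i}{\rho(\rho-1)},
\]
respectively. These two numbers add up to $1/(\rho-1)$. Change the laws of the children one at a time, sum by parts, and use $\nu_{a\pm1/2}\leq\frac{\rho}{\rho-1}\nu_a$ for the other children. The absolute values of the two outer terms add up to at most
\[
\Big(\frac{\rho}{\rho-1}\Big)^b\sum_{l=1}^b\nu_a^{\otimes(b-1)}\Big(\frac1\rho\sum_{y_l,\,y_l+1\in W(a)}|\varphi_a(y+e_l)-\varphi_a(y)|\Big),
\]
where $e_l$ is the $l$-th unit vector.

Apply \eqref{eq:induction} to the subtree of the $l$-th child, with the interval $W(a)$ and all other clocks fixed, and then average over those clocks. This produces the contribution of that subtree to $\E_a\nabla_Ug$. The induction closes provided that
\[
\frac{\rho}{\rho-1}\max_{W(a)}\rho_{k-1}\leq(1+1/n)\rho .
\]
This is clear for $\rho=n+1$. For $2\leq\rho\leq n$, the window consists of the $\rho$ points nearest to one end of $\{0,\dots,m_{k-1}\}$, so the maximum is at most $\rho-1$.
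\end{proof}

We now write the clocks in unary. Let $\mathcal P_n$ be the directed graph whose vertices, called \emph{nodes}, are the pairs $(v,j)$ with $v$ of height $k$ and $1\leq j\leq m_k$. Its arcs are $(v,j)\to(v,j+1)$ and, for each child $w$ of $v$,
\[
(v,j+1)\to(w,j)\to(v,j+n+1),\qquad1\leq j\leq m_{k-1}.
\]
The degrees are bounded. There are no cycles, because $j-m_k/2$ increases along every arc. The first node of the root is the only source, and its last node is the only sink. The map $h\mapsto\{(v,j):j\leq h_v\}$ identifies admissible configurations with ideals. Adding a node to an ideal multiplies $\pi$ by a factor in $[2^{-b},2^b]$ which depends only on that node.

\subsection{Embedding in the lattice}

Fix a large $p_0$. Divide $(-2^{p_0},2^{p_0}]^d$ into cubes of side $2^{p_0}$. For each $p\geq p_0$, divide the shell $(-2^{p+1},2^{p+1}]^d\setminus(-2^p,2^p]^d$ into cubes of side $2^p$. List all these cubes in order of nondecreasing side.

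To a cube of side $2^p$ attach a copy of $\mathcal P_n$, where $n$ is maximal subject to $2^{n+1}n(n+3)\leq2^p$. Join the sink of each copy to the source of the next by a \emph{linking} arc. This gives an infinite graph $\mathcal P$ with a single source $o$. The weight $\pi(I)$ of an ideal of $\mathcal P$ is the product of the weights of its restrictions to the copies. All but at most one of these restrictions are empty or full.

\begin{lem}\label{lem:embed}
One can subdivide each arc $e$ of $\mathcal P$ by $\ell_e\geq2$ new vertices, called the \emph{wire} of $e$, and identify the vertices of the resulting graph $\mathcal P'$ bijectively with $\Z^d$, so that:
\begin{enumerate}
\item[(a)] the arcs of $\mathcal P'$ have bounded length;
\item[(b)] $\sum_e\ell_e^2\leq p^C2^{dp}$, where the sum runs over the arcs starting in copies attached to cubes of side at most $2^p$;
\item[(c)] if $2^{p-2}>R$, every site of $[-R,R]^d$ is a node of one of these copies or lies on a wire between two such nodes.
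\end{enumerate}
\end{lem}

\begin{proof}
Translate a cube of side $2^p$ to $(0,2^p]^d$, and put $r=2^{p-n-1}$, so that $m_n\leq r\leq Cn^2$. Identify the tree vertices of height $k$ with the centers $z_v$ of the dyadic cubes of side $2^{k+1}$ in $[0,2^{n+1}]^d$. All coordinates of $z_v$ are odd multiples of $2^k$. Place the node $(v,j)$ at $rz_v+(j,\dots,j)$. Join the endpoints of every arc, including the linking arcs, by the lattice walk which adjusts one coordinate after another.

Each site is visited a bounded number of times. Indeed, since $d\geq2$, a site on a walk shares a coordinate with one of its endpoints. For an arc within a copy, this coordinate determines the index $j$ and the height $k$ of that endpoint. The endpoint lies within distance $r2^{k+1}$ of the site, which leaves boundedly many possibilities. For a linking arc leaving a cube of side $2^p$, all coordinates of both endpoints have absolute value between $2^{p-2}$ and $2^{p+2}$. Its walk therefore stays in $\{2^{p-2}\leq|x|\leq2^{p+2}\}$.

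The dyadic cubes of the leaves, rescaled to side $2r$, partition $\Z^d$. For each leaf $w$, replace the walk of the arc $(w,1)\to(w,2)$ by a walk inside the cube of $w$ which visits each of its sites at least once and at most $C$ times. Insert pauses in these walks so that every site of $\Z^d$ is used exactly $q^d$ times, counting nodes and visits, where $q$ is a fixed integer. Give each wire one vertex for every visit of its walk. Replacing each site $x$ by $qx+\{0,\dots,q-1\}^d$ now gives a bijection satisfying (a) and (c).

At height $k$, a copy has at most $Cr2^{d(n-k)}$ arcs, each with $\ell_e\leq C(r2^k+r^d)$. Linking arcs have $\ell_e\leq C2^p$. Since $d\geq2$,
\[
\sum_{k=0}^n2^{d(n-k)}4^k\leq(n+1)2^{dn},
\]
and (b) follows by summing over the copies.
\end{proof}

Call an arc $x\to y$ of $\mathcal P$ \emph{open} for an ideal $I$ if $x\in I$ and $y\notin I$. An ideal $\sigma$ of $\mathcal P'$ consists of an ideal $I$ of $\mathcal P$ together with, for each open arc $e$, the number $i_e\in\{0,\dots,\ell_e\}$ of occupied vertices of its wire. We say that $\sigma$ lies \emph{over} $I$, and we set
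\[
\pi'(\sigma)=\pi(I)\prod_{e\text{ open}}\chi_e(i_e),\qquad
\chi_e(i)=\begin{cases}1/3,&i\in\{0,\ell_e\},\\ 1/(3\ell_e-3),&0<i<\ell_e.\end{cases}
\]
Each $\chi_e$ is a probability law, and $\pi'(\emptyset)=1$. Adding a vertex $x$ to an ideal multiplies $\pi'$ by a number $\lambda_x>0$ which depends only on $x$.

\subsection{Lower bound on the disorder parameter}

From now on arrows refer to $\mathcal P'$. For $s=\pm$, put
\[
\xi_{x,s}=\frac{\sqrt{\lambda_x}\,|s\rangle_x-|0\rangle_x}{\sqrt{2\max\{1,\lambda_x\}}}.
\]
The Hamiltonian is $H=H_{\rm pen}+H_{\rm kin}$, where
\begin{align*}
H_{\rm pen}&=\one[Z_o=0]+\sum_{x\to y}\one[Z_x\neq0]\,\one[Z_y=0]+\sum_{\langle x,y\rangle}\one[Z_xZ_y=-1],\\
H_{\rm kin}&=\sum_x\sum_{s=\pm}\;|\xi_{x,s}\rangle\langle\xi_{x,s}|\prod_{u\to x}\one[Z_u=0]\prod_{x\to y}\one[Z_y=s],
\end{align*}
and $\langle x,y\rangle$ runs over nearest neighbors. After summation over $s$, the terms are even, positive, uniformly bounded and of finite range.

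\begin{lem}\label{lem:ground}
This interaction has a gapped ground state $\omega$ with $\gamma=1/2$ and $\omega(Z_xZ_y)\geq1/2$ for all $x,y$. It is given by a unit vector $\psi=\sum_\sigma\psi(\sigma)|\sigma\rangle$ with all $\psi(\sigma)>0$ and $\psi(\emptyset)^2\geq1/2$. Here $\sigma$ runs over the ideals of $\mathcal P'$, and $|\sigma\rangle$ has holes on $\sigma$ and plus spins elsewhere.
\end{lem}

\begin{proof}
We work in the Hilbert space spanned by the configurations with finitely many spins different from plus. On a configuration with $k$ such spins, at most $C(k+1)$ terms of $H$ are nonzero, and each changes at most one spin. These basis vectors are therefore analytic for $H$. By Nelson's theorem, $H$ is essentially self-adjoint on their span.

Every configuration other than $|\emptyset\rangle$ is penalized. If it has a hole, this is seen by following arcs backwards from the hole to $o$. Otherwise it has two opposite neighboring spins. Only the kinetic term at $o$ acts on $|\emptyset\rangle$. Hence
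\begin{equation}\label{eq:well}
H\geq1-|\emptyset\rangle\langle\emptyset|,\qquad\langle\emptyset|H|\emptyset\rangle\leq1/2 .
\end{equation}
By the min-max principle, $H$ has a simple eigenvalue $E_0\in[0,1/2]$, and the rest of its spectrum lies in $[1,\infty)$. The eigenvector $\psi$ satisfies $1-|\psi(\emptyset)|^2\leq E_0$. For local $A$ we have $\omega(A^*[H,A])=\langle A\psi,(H-E_0)A\psi\rangle$, which gives \eqref{eq:gap}.

The closed span of the vectors $|\sigma\rangle$ reduces $H$ and contains $|\emptyset\rangle$, so it contains $\psi$. The off-diagonal matrix elements are nonpositive, so the variational principle allows us to take $\psi\geq0$. They connect all ideals, so the eigenvalue equation forces $\psi>0$. Finally, no minus spins occur in $\psi$, and thus $\omega(Z_xZ_y)\geq\psi(\emptyset)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $p\geq p_0$ be minimal with $2^{p-2}>R$. Let $I_*$ be the ideal of $\mathcal P$ formed by the copies attached to cubes of side at most $2^p$. Let $\Sigma$ be the finite set of ideals of $\mathcal P'$ lying over subsets of $I_*$. Its mass satisfies $1\leq M:=\pi'(\Sigma)\leq Cp^3$. A \emph{move} is a pair of ideals differing in one vertex, and its conductance is
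\[
k(\sigma,\sigma')=\tfrac12\min\{\pi'(\sigma),\pi'(\sigma')\}.
\]

Write $\psi=\sqrt{\pi'}\,e^g$. The eigenvalue equation becomes
\[
\sum_{\sigma'}k(\sigma,\sigma')\big(e^{g(\sigma')-g(\sigma)}-1\big)=\pi'(\sigma)\big(\one[\sigma\neq\emptyset]-E_0\big)\leq\pi'(\sigma).
\]
Sum this over $\sigma\in\Sigma$. Exactly one move leaves $\Sigma$, namely the addition of the next source, and it contributes at least $-1$. Since $e^u+e^{-u}-2\geq u^2$, we obtain
\begin{equation}\label{eq:energy}
\mathcal E:=\sum_{\text{moves in }\Sigma}k(\sigma,\sigma')\big(g(\sigma')-g(\sigma)\big)^2\leq M+1 .
\end{equation}

For a vertex $x$, let $\mathcal E_x$ be the part of $\mathcal E$ due to the moves at $x$. Let $D_x$ be the sum of $k(\sigma,\sigma')|g(\sigma')-g(\sigma)|$ over the same moves. Their total conductance is at most $M$. If $x$ lies on the wire of $e$, it is at most $M/\ell_e$, because one endpoint of each such move has a prescribed value of $i_e$ strictly between $0$ and $\ell_e$. By Cauchy--Schwarz,
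\begin{equation}\label{eq:CS}
D_x\leq\sqrt{M\mathcal E_x},\qquad\sum_{y\in\text{wire of }e}D_y\leq\Big(M\sum_{y\in\text{wire of }e}\mathcal E_y\Big)^{1/2}.
\end{equation}

Let $\bar g(I)$ be the average of $g$ over the ideals lying over $I$, with respect to the laws $\chi_e$. Consider ideals $I$ and $I\cup\{x\}\subseteq I_*$ of $\mathcal P$. We pass from $\bar g(I)$ to $\bar g(I\cup\{x\})$ in three stages:
\begin{enumerate}
\item replace the laws $\chi_e$ of the wires entering $x$, one at a time, by point masses at $\ell_e$;
\item add $x$;
\item replace the point masses at $0$ of the wires leaving $x$, one at a time, by $\chi_e$.
\end{enumerate}
Each replacement changes the average by at most the mean total variation of $g$ along the wire concerned. The point masses are bounded by $3\chi_e$, and $\chi_e\geq1/(3\ell_e)$. The degrees and the ratios $\pi(I)/\pi(I\cup\{x\})$ are bounded. Summing over $I$ therefore gives
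\[
\sum_I\pi(I)\,|\bar g(I\cup\{x\})-\bar g(I)|\leq C\Big(D_x+\sum_{e\ni x}\ell_e\sum_{y\in\text{wire of }e}D_y\Big).
\]

Now apply Lemma \ref{lem:tree} to $\bar g$ in each copy contained in $I_*$. By \eqref{eq:energy}, \eqref{eq:CS}, Cauchy--Schwarz and Lemma \ref{lem:embed}(b),
\[
|\bar g(I_*)-\bar g(\emptyset)|\leq p^C\Big(M\,\mathcal E\sum_e\ell_e^2\Big)^{1/2}\leq p^C2^{dp/2}.
\]
We have $\bar g(\emptyset)=\log\psi(\emptyset)\geq-1$. Hence some $\sigma$ over $I_*$ satisfies $g(\sigma)\geq-p^C2^{dp/2}$. Only one arc is open for $I_*$, so $\pi'(\sigma)\geq c2^{-p}$.

By Lemma \ref{lem:embed}(c), $\sigma$ contains $[-R,R]^d$, and thus $X_S|\sigma\rangle=|\sigma\rangle$ for every $S\subseteq[-R,R]^d$. The coefficients of $\psi$ and the matrix elements of $X_S$ are nonnegative. Since $2^p\leq CR$, we conclude that
\[
\omega(X_S)\geq\psi(\sigma)^2=\pi'(\sigma)e^{2g(\sigma)}\geq\exp\big(-R^{d/2}(\log R)^C\big).\qedhere
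\]
\end{proof}

\begin{rem}[\textbf{A gapped path to the Ising model}]
The Ising Hamiltonian $H_{\rm I}=\sum_{\langle x,y\rangle}(1-Z_xZ_y)$ also satisfies \eqref{eq:well}. So does $(1-s)H_{\rm I}+sH$ for $0\leq s\leq1$, and the gap is at least $1/2$ along this path. The volume law is therefore not preserved along gapped paths of even finite-range interactions.
\end{rem}

\begin{rem}[\textbf{What remains open}]
In the plane, the two theorems place the slowest possible decay at $\exp(-R(\log R)^{\Theta(1)})$, but they do not determine the power of the logarithm. Also, the model of Theorem \ref{thm:lower} is not translation invariant. We do not know whether translation invariance improves the exponent in Theorem \ref{thm:upper}.
\end{rem}

\end{document}
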